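\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\tO{\widetilde{O}}
\def\vp{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Direction and continuation of layer oscillations]{Direction, stability and continuation of layer oscillations in a shadow reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ei, Miyamoto and Mori found the exact Hopf bifurcation point of the layered stationary solutions of a shadow system with cubic nonlinearity. Their simulations suggested that the bifurcation is subcritical. We compute the first Lyapunov coefficient exactly and determine its sign for all parameter values. The bifurcation is subcritical up to a sharp value $\e_*$ of the layer width. Beyond $\e_*$ the coefficient changes sign across a single analytic curve, and on one side of this curve the single-layer oscillations are stable. For thin layers we continue the bifurcating branch over an exponentially wide range of the time constant, until the layer sweeps almost the whole interval. These oscillations are unstable, and their amplitude is governed by a modified Bessel function. We also prove that adjacent layers oscillate exactly in anti-phase.
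\end{abstract}
\maketitle

\section{Introduction and main results}

We study time-periodic solutions of the shadow system
\begin{equation}\label{sys}
\begin{cases}
u_t=\e^2u_{xx}+u-u^3-\alpha\xi & \text{for } 0<x<1,\\
\tau\xi_t=\int_0^1(\beta u-\gamma\xi)\,dx,\\
u_x(0,t)=u_x(1,t)=0,
\end{cases}
\end{equation}
where $u=u(x,t)$, $\xi=\xi(t)$, and $\e,\tau,\alpha,\beta,\gamma>0$. It describes an activator-inhibitor system of FitzHugh-Nagumo type whose inhibitor diffuses infinitely fast.

For finite inhibitor diffusivity, Nishiura and Mimura \cite{NM} showed that internal layers can be destabilized by a Hopf bifurcation. For large finite diffusivity, the resulting oscillations were described by asymptotic methods in \cite{MKM,XK}, and \cite{XK} found that adjacent layers move in anti-phase. In shadow systems layers can move exponentially slowly \cite{KEM}. Hopf bifurcations in Gierer-Meinhardt systems were proved in \cite{WW,GMW}. In \cite{GMW} the direction of the bifurcation was found numerically.

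Our starting point is the work of Ei, Miyamoto and Mori \cite{EMM}. They proved that a Hopf bifurcation occurs in \eqref{sys}, and gave the critical value of $\tau$ and the limiting period in closed form. Their theorem is local, and it does not give the direction of the branch or the stability of the periodic solutions. They pose as open problems the subcriticality suggested by their simulations and a proof of the anti-phase motion. They also announce a study of the first problem by a front interaction reduction, which we have not seen. In this paper we treat both problems without assuming that $\e$ is small. The bifurcation turns out not to be always subcritical.
\bigskip

We now state the results. Let $0<\e<1/\pi$, and define $k\in(0,1)$ by $2\e\sqrt{1+k^2}\,K(k)=1$. The notation for elliptic functions is recalled in the Appendix. Then $(U,0)$ is a single-layer stationary solution, where
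\[
U(x)=U(x;\e):=\sqrt{\frac{2k^2}{1+k^2}}\,\sn\bigl((2x-1)K(k),k\bigr).
\]
The solution $(-U,0)$ is covered by the symmetry $(u,\xi)\mapsto(-u,-\xi)$. We write $\av{\cdot}$ for the spatial mean, and set
\begin{gather*}
b:=\frac{1-k^2}{1+k^2},\qquad B:=b^2,\qquad m:=\av{1-U^2}=\frac{2E(k)/K(k)-1+k^2}{1+k^2},\\
\delta:=\frac{\alpha\beta}{\gamma},\qquad \chi=\chi(\e):=\frac Bm .
\end{gather*}
By \cite[Theorem 1.2]{EMM}, if $\delta>\chi$, then there is an explicit $\tau_1>0$ such that $(U,0)$ is stable for $\tau<\tau_1$, is unstable for $\tau>\tau_1$, and undergoes a Hopf bifurcation at $\tau_1$. If $\delta\le\chi$, there is no Hopf bifurcation (Lemma~\ref{Lspec}). We denote by $c_1$ the cubic coefficient of the Hopf normal form. An exact formula for $\re c_1$ is given in Lemma~\ref{Lc1}.

\begin{theorem}\label{T1}
There are a number $\e_*\in\bigl(\frac1{\sqrt2\pi},\frac1\pi\bigr)$ and a real analytic function $\delta_*(\e)>\chi(\e)$ on $(\e_*,1/\pi)$ such that the following hold for all $0<\e<1/\pi$ and $\delta>\chi(\e)$.

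\noindent(i) If $\e\le\e_*$, or if $\e>\e_*$ and $\delta>\delta_*(\e)$, then $\re c_1>0$ and the bifurcation is subcritical. Near the bifurcation point the periodic solutions exist only for $\tau<\tau_1$, and they have exactly one Floquet multiplier outside the unit circle.

\noindent(ii) If $\e>\e_*$ and $\delta<\delta_*(\e)$, then $\re c_1<0$ and the bifurcation is supercritical. Near the bifurcation point the periodic solutions exist only for $\tau>\tau_1$, and they are orbitally asymptotically stable.

\noindent(iii) As a function of $\delta$, $\re c_1$ has a simple zero at $\delta_*(\e)$.

\noindent(iv) We have $\delta_*-\chi\to0$ as $\e\downarrow\e_*$, and
\[
\delta_*-\chi=\tfrac23(1-\pi^2\e^2)(1+o(1))\quad\text{as }\e\uparrow1/\pi .
\]
\end{theorem}

The number $\e_*$ is the unique zero of the explicit function \eqref{Phi}. Numerically $\e_*\approx0.278$, but this value is not used in the proofs. The single-layer simulations in \cite{EMM} use $\e=0.2<1/(\sqrt2\pi)$, so they fall under case (i).

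The Hopf theorem gives only oscillations of small amplitude, for $\tau$ near $\tau_1$. Recall from \cite{EMM} that $\tau_1\sim\frac{\gamma(\delta+2)}{192}e^{\sqrt2/\e}$ as $\e\to0$. Our second result follows the branch from this value down to a power of $1/\e$. Let
\[
\cI(a):=\frac{2I_1(a)}{a}=1+\frac{a^2}8+\cdots,
\]
where $I_1$ is the modified Bessel function.

\begin{theorem}\label{T2}
Fix $\alpha,\beta,\gamma$. There are $C>0$, $N>2C$ and $\e_0>0$ such that, for $0<\e<\e_0$, the branch bifurcating at $\tau_1$ extends to a continuous curve of periodic solutions $(u_\tau,\xi_\tau)$ parametrized by $\tau\in[\e^{-N},\tau_1)$. It has the following properties.

\noindent(i) For every $t$ the function $u_\tau(\cdot,t)$ has exactly one zero. Uniformly in $x$ and $t$,
\[
u_\tau(x,t)=\tanh\frac{x-\frac12-A\cos(2\pi t/T)}{\sqrt2\,\e}+O(\e^{-C}\tau^{-1/2}),
\]
where the amplitude $A>0$ and the minimal period $T$ satisfy
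\begin{align*}
\cI\Bigl(\frac{2\sqrt2A}{\e}\Bigr)&=\frac{\tau_1}{\tau}\bigl(1+O(\e^{-C}\tau^{-1/2})\bigr),\\
T&=2\pi\Bigl(\frac{\tau}{3\sqrt2\,\alpha\beta\e}\Bigr)^{1/2}\bigl(1+O(\e^{-C}\tau^{-1/2})\bigr).
\end{align*}
In particular, if $\tau=e^{\theta/\e}$ with $0<\theta<\sqrt2$, then $A\to\frac12-\frac{\theta}{2\sqrt2}$ as $\e\to0$.

\noindent(ii) The Floquet multiplier $1$ is algebraically simple, and there is a real multiplier larger than $1$. Hence every solution on the curve is unstable.
\end{theorem}

Next let $n\ge2$ and $n\e<1/\pi$. Let $\Delta:\R\to[0,1]$ be the even $2$-periodic function with $\Delta(x)=x$ on $[0,1]$. The $n$-layer stationary solutions are $(\pm U_n,0)$, where $U_n(x):=U(\Delta(nx);n\e)$.

\begin{theorem}\label{T3}
Let $\delta>\chi(n\e)$. The periodic solutions bifurcating from $(U_n,0)$ are exactly $(u(\Delta(nx),t),\xi(t))$, where $(u,\xi)$ bifurcates from $(U,0)$ in the problem with $n\e$ in place of $\e$. Near the bifurcation point the following hold.

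\noindent(i) The direction is given by Theorem~\ref{T1} with $n\e$ in place of $\e$. The number of Floquet multipliers outside the unit circle is $n$ in case (i) and $n-1$ in case (ii) of that theorem.

\noindent(ii) The zeros of the solution are
\begin{equation}\label{anti}
x_j(t)=\frac{2j+1}{2n}+(-1)^j\frac{X(t)}n,\qquad j=0,\dots,n-1,
\end{equation}
where, after a time shift, $X(t)=A\cos(2\pi t/T)+O(A^2)$ with $A>0$ small.

If $n\e<\e_0$, the branch extends as in Theorem~\ref{T2}, and \eqref{anti} holds along all of it for some function $X(t)$.
\end{theorem}

The linear analysis in \cite{EMM} is explicit because the linearized operator leaves the span of $1$ and $U^2$ invariant. The coefficient $c_1$ also involves resolvents acting on odd functions, where this is no longer enough. We reduce these resolvent terms to integrals against one positive spectral measure, and control the integrals by its moments. The proof of Theorem~\ref{T2} combines the layer coordinates of Carr-Pego \cite{CP} and Fusco-Hale \cite{FH} with a Lyapunov-Schmidt reduction that is uniform in the amplitude.

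Section 2 collects identities and estimates for $U$. We compute $c_1$ in Section 3 and determine its sign in Section 4. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7. Section 8 lists what remains open.

\section{Preliminaries}

With $v:=\alpha\xi$, $\sigma:=\gamma/\tau$ and $\kappa:=\delta\sigma$, the system becomes
\begin{equation}\label{sys2}
u_t=\e^2u_{xx}+u-u^3-v,\qquad v_t=\kappa\av u-\sigma v .
\end{equation}
In Sections 2--5 we use the notation
\[
w:=1-U^2,\quad m_j:=\av{w^j},\quad d:=1-b,\quad \nu:=1-m,\quad D:=m-B,\quad H:=B(1-B).
\]
Thus $\max U^2=d$ and $\av{U^2}=\nu$. Let $L:=\e^2\partial_x^2+3w-2$ with the Neumann condition. Let $\cA$ be the restriction of $-L$ to functions that are odd about $x=1/2$. By \eqref{lame}, $U(x)\dn((2x-1)K)$ is an eigenfunction of $L$ with eigenvalue $-\frac32d$. It has exactly one zero. Hence $L$ has at most one nonnegative eigenvalue, and $\cA\ge\frac32d$.

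\begin{proposition}\label{Pid}
We have
\begin{gather}
L1=3w-2,\quad Lw=B,\quad \cA U=2U^3=2U-2Uw,\quad \cA(Uw)=3U(w^2-B),\label{id}\\
3m_2=2m+B,\quad 5m_3=4m_2+3Bm-2B,\quad 7m_4=6m_3+5Bm_2-4Bm.\label{mom}
\end{gather}
\end{proposition}
\begin{proof}
The identities \eqref{id} follow from $\e^2U_{xx}=-Uw$ and $2\e^2U_x^2=w^2-B$. These also give $\e^2w_x^2=2(1-w)(w^2-B)$ and $\e^2w_{xx}=B+2w-3w^2$. Then \eqref{mom} is the identity $\av{(w^jw_x)_x}=0$ for $j=0,1,2$.
\end{proof}

\begin{proposition}\label{Pm}
We have
\begin{equation}\label{mb}
2m-1\le b\le m^2,\qquad D\ge m\nu(1+m+m^2).
\end{equation}
Regard $\e$, $m$ and the nome $q$ as functions of $B\in(0,1)$. Then
\begin{equation}\label{ode}
\frac{d\log\e}{dB}=\frac{D}{4H},\qquad \frac{dm}{dB}=\frac{H+D^2}{4H},\qquad \frac{d\log q}{dB}=-\frac{\pi^2\e^2}{H}.
\end{equation}
In particular $B$ and $m$ increase from $0$ to $1$ as $\e$ increases from $0$ to $1/\pi$.
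\end{proposition}
\begin{proof}
We have $\nu=d(1-E/K)/k^2$. By \eqref{EK} and $k'\ge\sqrt b$ we get $d/2\le\nu\le d/(1+\sqrt b)=1-\sqrt b$. This gives the first part of \eqref{mb}. The second part says $B\le m^4$. Finally, \eqref{ode} follows by substituting
\[
\frac{dB}{d(k^2)}=-\frac{4k'^2}{(1+k^2)^3},\qquad H=\frac{4k^2k'^4}{(1+k^2)^4},\qquad D=\frac{2\{(1+k^2)E/K-k'^2\}}{(1+k^2)^2}
\]
into \eqref{der}.
\end{proof}

We note the elementary identity
\begin{equation}\label{HD}
H+D^2=m\nu+(2m-1)D.
\end{equation}

\begin{proposition}\label{Ppsi}
Let $\Psi:=\cA^{-1}U$ and $\varrho:=2+3m\nu/D$. Then $\varrho\ge3$ and
\[
\av{U\Psi}=\frac{\varrho+1}{12},\qquad \av{\Psi^2}=\frac{16(\pi\e)^6}{D^2}\Sigma(q),\qquad
\Sigma(q):=\sum_{j=1,3,5,\dots}\frac{j^2q^j(1+q^j)^2}{(1-q^j)^4}.
\]
\end{proposition}
\begin{proof}
By \eqref{mom}, $3m\nu-D=3(m_2-m^2)\ge0$, so $\varrho\ge3$. Differentiating the equation of $U$ in $\e$ gives $\cA(\e\partial_\e U)=-2Uw$. Hence
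\[
\Psi=\tfrac12(U-\e\partial_\e U)=-\tfrac12\e^2\partial_\e(U/\e).
\]
By \eqref{ode} and \eqref{HD},
\[
\av{U\Psi}=\frac\nu2+\frac\e4\frac{dm}{d\e}=\frac\nu2+\frac{H+D^2}{4D}=\frac14+\frac{m\nu}{4D}.
\]
By \eqref{four}, $U/\e=4\sqrt2\pi\sum_{j\,\rm odd}q^{j/2}(1-q^j)^{-1}\sin j\pi(x-\frac12)$. By \eqref{ode}, $\Psi=2\pi^2\e^3D^{-1}q\,\partial_q(U/\e)$. Parseval's identity gives the formula for $\av{\Psi^2}$.
\end{proof}

Let $\mu$ be the spectral measure of $\cA$ associated with $U$, so that $\av{U f(\cA)U}=\int f\,d\mu$. For $y\ge0$ put
\[
M_j(y):=\int\frac{t^j}{t^2+12y}\,d\mu(t),\qquad j=0,1.
\]
Note that $M_0(0)=\av{\Psi^2}$ and $M_1(0)=\av{U\Psi}$.

\begin{proposition}\label{PM}
For $y\ge0$,
\[
\frac{\nu}{4d^2+12y}\le M_0\le\frac{\nu}{\frac94d^2+12y},\qquad 0<M_1\le2dM_0,
\]
\[
\partial_yM_0\le-\frac{12M_0^2}{\nu},\qquad \partial_yM_1\le0 .
\]
\end{proposition}
\begin{proof}
The measure $\mu$ has mass $\nu$ and is supported in $[\frac32d,\infty)$. By \eqref{id},
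\[
\int t\,d\mu=2\av{U^4}\le2d\nu,\qquad \int t^2d\mu=4\av{U^6}\le4d^2\nu.
\]
The bounds on $M_0$ follow from Jensen's inequality and from the support. The function $t$ increases and $(t^2+12y)^{-1}$ decreases, so Chebyshev's inequality gives $\nu M_1\le M_0\int t\,d\mu$. The bound on $\partial_yM_0$ is the Cauchy-Schwarz inequality, and the last bound is clear.
\end{proof}

\section{Critical eigenvalues and the cubic coefficient}

The linearization of \eqref{sys2} at $(U,0)$ is $\cL(\phi,\eta)=(L\phi-\eta,\ \kappa\av\phi-\sigma\eta)$. We call $y\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
(2-3m)y<3mB,
\end{equation}
and we write $z:=y+B$. The next lemma recasts the linear analysis of \cite{EMM}, with the frequency as the parameter.

\begin{lemma}\label{Lspec}
If $\delta\le\chi$, then $\cL$ has no nonzero imaginary eigenvalue for any $\tau$. If $\delta>\chi$, it has one for exactly one value $\tau=\tau_1$. At $\tau_1$ a pair of simple eigenvalues $\pm i\omega$ crosses the imaginary axis to the right with nonzero speed, and all other eigenvalues are negative. With $y:=\omega^2/3$,
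\begin{equation}\label{par}
\kappa=\frac{3z^2+4y}{z+2m}\ \text{ at }\tau=\tau_1,\qquad \delta=\frac{3z^2+4y}{3mB-(2-3m)y}.
\end{equation}
The map $y\mapsto\delta$ is an increasing analytic diffeomorphism from the positive admissible numbers onto $(\chi,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{id}, $V:={\rm span}\{1,w\}$ is invariant under $L$. The eigenvalues of $L|_V$ are the roots of $P(\lambda):=\lambda^2+2\lambda-3B$, and one of them is positive. So $L<0$ on $V^\perp$. On $V^\perp\times\{0\}$ the operator $\cL$ acts as $L$. On $V\times\C$ its characteristic polynomial is
\begin{equation}\label{cub}
(\lambda+\sigma)P(\lambda)+\kappa(\lambda+3m)=\lambda^3+p_2\lambda^2+p_1\lambda+p_0,
\end{equation}
where $p_2=2+\sigma$, $p_1=(\delta+2)\sigma-3B$ and $p_0=3\sigma(\delta m-B)$.

This polynomial has roots $\pm i\omega\ne0$ if and only if $p_0>0$ and $p_1p_2=p_0$. In that case $\omega^2=p_1$, and the third root is $-p_2$. The condition $p_0>0$ means $\delta>\chi$. The quadratic $\sigma\mapsto p_1p_2-p_0$ is convex and is negative at $0$. So it has exactly one positive zero, and its derivative there is positive. If the roots of \eqref{cub} are $\lambda,\bar\lambda,\lambda_3$, then $p_1p_2-p_0=-2|\lambda+\lambda_3|^2\re\lambda$. This proves the transversality.

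The equations $3y=p_1$ and $3yp_2=p_0$ read $\kappa+2\sigma=3z$ and $\kappa m-\sigma z=2y$. Solving them gives \eqref{par}, and $\sigma>0$ is equivalent to \eqref{adm}. The denominator of $\delta$ equals $(3m-2)z+2B$. So $d\delta/dy>0$ is clear if $3m\le2$. If $3m>2$, it follows from $(6z+4)z>3z^2+4y$. Finally $\delta=\chi$ at $y=0$, and $\delta\to\infty$ at the other end of the admissible interval.
\end{proof}

We recall the form of the Hopf theorem that we use; see \cite[Chapter 6]{H}, \cite[Chapter 3]{HI} and \cite[Section 5.4]{Ku}. Consider a smooth semilinear parabolic equation whose linearization is sectorial with compact resolvent, as is the case for \eqref{sys2} on $H^1\times\R$. Suppose that at $\tau=\tau_1$ the only eigenvalues on the imaginary axis are a simple pair $\lambda(\tau_1)=i\omega\neq0$ and $-i\omega$, and that $\re\lambda'(\tau_1)>0$. At $\tau_1$ the flow on the center manifold has the normal form $\dot\zeta=i\omega\zeta+c_1\zeta|\zeta|^2+O(|\zeta|^4)$. The small periodic orbits form one curve, parametrized by the amplitude $r>0$, with
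\begin{equation}\label{hopf}
\tau=\tau_1-\frac{\re c_1}{\re\lambda'(\tau_1)}r^2+o(r^2).
\end{equation}
Their two critical Floquet exponents are $0$ and $2r^2\re c_1+o(r^2)$. The number of other multipliers outside the unit circle equals the number of eigenvalues with positive real part at $\tau_1$, and no other multiplier is on the circle.

To state the formula for $c_1$, let
\[
c:=2+3m,\qquad a:=4B+8m-3B^2,\qquad g:=4m+cB.
\]
Define the following functions of $y$:
\begin{align}
a_1&:=4B+8m-3z^2=a-6By-3y^2,\notag\\
a_2&:=cz^2+4m(2y+B)=Bg+2gy+cy^2,\notag\\
C_0&:=12ya_1+6(3B+7y)a_2,\qquad C_1:=6a_2-(3B+7y)a_1,\notag\\
S_0&:=a_1\{24BD+\varrho(9B^2-y^2)\}+6a_2\{\varrho(3B+y)-8\nu y\},\notag\\
S&:=S_0-6(3B-y)(C_0M_0+C_1M_1).\label{S}
\end{align}

\begin{lemma}\label{Lc1}
Normalize the $u$-component of the critical eigenvector as $\phi=3w+i\omega$. Then
\[
\re c_1=\frac{9(3z^2+4y)}{2(ya_1^2+3a_2^2)}\,S(y),\qquad y=\frac{\omega^2}3 .
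\]
\end{lemma}
\begin{proof}
Let $\lambda=i\omega$. By \eqref{id} and \eqref{cub}, the eigenvector is $(\phi,-P(\lambda))$. The operator $\cL$ is symmetric for the bilinear form $\av{\phi_1\phi_2}-\eta_1\eta_2/\kappa$. The value of this form on the eigenvector is $J:=\av{\phi^2}-P(\lambda)^2/\kappa$. We have $\av{\phi^2}=3B+6m-\omega^2+6im\omega$ and $P(\lambda)=-3z+2i\omega$. Then \eqref{par} gives
\begin{equation}\label{J}
J=\frac{2\omega}{\kappa}\{\omega(4-\kappa)+i(6z+3\kappa m)\}=\frac{2\omega}{3z^2+4y}(\omega a_1+3ia_2).
\end{equation}

The nonlinear part of the equation for $\tilde u=u-U$ is $-3U\tilde u^2-\tilde u^3$. On the center manifold we write
\[
\tilde u=\zeta\phi+\bar\zeta\bar\phi+\zeta^2\psi_2+\bar\zeta^2\bar\psi_2+|\zeta|^2\psi_0+O(|\zeta|^3).
\]
The quadratic forcing terms are odd about $x=1/2$. So they have mean zero and do not excite $v$ or the critical modes. Therefore
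\[
\psi_0=-6\cA^{-1}(U|\phi|^2),\qquad \psi_2=-3(\cA+2\lambda)^{-1}(U\phi^2).
\]
The solvability condition for the terms in $\zeta|\zeta|^2$ is $c_1=Q/J$, where
\[
Q:=-6\av{U\phi^2\psi_0}-6\av{U|\phi|^2\psi_2}-3\av{\phi^2|\phi|^2}.
\]
Put $p_\pm:=9B\pm\omega^2$. By \eqref{id},
\begin{align*}
U|\phi|^2&=3\cA(Uw)+p_+U=3(\cA+2\lambda)(Uw+\lambda U)+(p_++6\omega^2-6\lambda)U,\\
U\phi^2&=3(\cA+2\lambda)(Uw)+p_-U=3\cA(Uw-\lambda U)+(p_-+6\lambda)U.
\end{align*}
The first form in each line gives
\[
\psi_0=-18Uw-6p_+\Psi,\qquad \psi_2=-9Uw-3p_-(\cA+2\lambda)^{-1}U.
\]
We use the second forms to evaluate the resolvent terms. Since $\av{U(\cA+2\lambda)^{-1}U}=M_1-2\lambda M_0$, we obtain
\begin{align*}
Q={}&\av{U^2w(108\phi^2+54|\phi|^2)-3\phi^2|\phi|^2}\\
&+36p_+\{3(m-m_2)-3\lambda\nu+(p_-+6\lambda)\av{U\Psi}\}\\
&+18p_-\{3(m-m_2)+3\lambda\nu+(p_++6\omega^2-6\lambda)(M_1-2\lambda M_0)\}.
\end{align*}
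By \eqref{mom}, the first line equals
\[
243B(4m-5m_2)+162\lambda B(2-3m)-54\omega^2(m-m_2)+3\omega^4-18\lambda\omega^2m .
\]
Now substitute $3m_2=2m+B$, $12\av{U\Psi}=\varrho+1$ and $\omega^2=3y$. This gives $Q=27Q_1+54i\omega Q_2$ with
\begin{align*}
Q_1&=24BD+\varrho(9B^2-y^2)+6(3B-y)\{(3B+7y)M_1-12yM_0\},\\
Q_2&=\varrho(3B+y)-8\nu y-6(3B-y)\{M_1+(3B+7y)M_0\}.
\end{align*}
Since $a_1Q_1+6a_2Q_2=S$, the formula follows from \eqref{J}.
\end{proof}

\section{The sign of the cubic coefficient}

In Lemmas~\ref{LS0}--\ref{Lcross} a prime denotes $\partial_y$. We have $2g-a=3B(2m+B)\le\frac32Bg$. Also $a-g=m(4-3B)+2B-3B^2\ge0$, because $m\ge B$. Hence
\begin{equation}\label{ag}
\max\{1,\,2-\tfrac32B\}\le a/g\le2 .
\end{equation}
Put
\[
s_0:=B\{(24m+3B)a+54Bg\},\qquad s_1:=6B\{(13+8m)g-24mB-3B^2\}.
\]

\begin{lemma}\label{LS0}
For every admissible $y$ we have $S_0\ge s_0>0$. If $m\ge3/4$, then $S_0\ge s_0+s_1y$ and $S_0'>0$ for all $y\ge0$.
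\end{lemma}
\begin{proof}
The coefficient of $\varrho$ in $S_0$ is
\[
(3B+y)\{3B(a+2g)+(12g-a-18B^2)y+(6c-3B)y^2+3y^3\}.
\]
As a polynomial in $y$ it has positive coefficients. Since $\varrho\ge3$, it suffices to prove the lemma with $\varrho$ replaced by $3$. Then $S_0=s_0+s_1y+s_2y^2+s_3y^3+9y^4$, where
\begin{align*}
s_1&=24mB(13+8m)+6B^2(26+31m+24m^2-3B),\\
s_2&=24m(16m-11)+B(288m^2+102m-24),\\
s_3&=18B+6c(8m-5).
\end{align*}
If $m\ge3/4$, all the coefficients are positive, and the second assertion follows.

If $m\ge5/8$, then $B\ge1/16$ by \eqref{mb}. So $s_1\ge16$, $s_2\ge-15$ and $s_3\ge0$. Since $16-15y+9y^3>0$ for $y\ge0$, we get $S_0\ge s_0$.

If $m\le5/8$, then $11-16m\le8(2-3m)$ and $5-8m\le\frac52(2-3m)$. Using \eqref{adm} we obtain
\[
s_2y+s_3y^2\ge-576m^2B+(153m^2+12m-24)By\ge-576m^2B-72mB^2 .
\]
In the last step we used $153m^2+12m-24\ge-24(2-3m)$ and \eqref{adm} again. On the other hand, $s_1\ge(312m+192m^2)B+186mB^2$, and $312m\ge384m^2$. Thus $S_0\ge s_0$.
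\end{proof}

\begin{lemma}\label{LC}
(i) If $y\ge3B$ is admissible, then $S(y)>0$.

\noindent(ii) If $0\le y\le3B$, then $C_0>0$ and $C_1\le C_0/4$.

\noindent(iii) If $m\ge3/4$ and $y\ge0$, then $C_1\ge0$, $C_0'>0$ and $C_1'\le C_0'/4$.
\end{lemma}
\begin{proof}
Expanding the definitions gives
\begin{align*}
C_0&=\{18Bc+(48+126m)y\}z^2+(48B+96m)y+24m(3B+7y)(B+2y),\\
C_1&=(18m+9B+21y)z^2+12y^2-(4B+8m)y,\\
C_0-4C_1&=\{54mB+(126m-36)y\}z^2+(128m+64B+168mB)y+(264m-48)y^2 .
\end{align*}
Since $M_1\le2M_0$, the first two lines show that $C_0M_0+C_1M_1\ge0$. Then (i) follows from Lemma~\ref{LS0}.

If $m\ge2/7$, then $C_0-4C_1$ has nonnegative coefficients as a polynomial in $y$. If $m<2/7$ and $y\le3B$, then $36z^2+48y\le720B\le720m^4<128m$, so again $C_0-4C_1\ge0$. This proves (ii) and the claims about derivatives in (iii). Finally, $m\ge3/4$ implies $B\ge1/4$. Hence $z^2\ge4By\ge y$, and $C_1\ge0$.
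\end{proof}

\begin{lemma}\label{Lpos}
If $m\le3/4$, then $S(y)>0$ for every admissible $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LC}~(i) we may assume that $y=B\theta$ with $0\le\theta\le3$. By \eqref{mb},
\[
b\le m^2\le\tfrac9{16},\qquad d\ge\max\{1-m^2,\tfrac79b\},\qquad B<\tfrac13,\qquad cB\le2m.
\]
The last inequality gives $cB\le g/3$, so $a_2\le Bg(1+3\theta)$. Also $a_1\le2g$. By Lemma~\ref{LC}~(ii) and Proposition~\ref{PM}, $C_0M_0+C_1M_1\le\frac32C_0M_0$. Hence
\[
\frac{S_0-S}{Bg}\le\frac{9\nu(3-\theta)\{24B\theta+6B^2(3+7\theta)(1+3\theta)\}}{\frac94d^2+12B\theta}.
\]

For the first term in braces, we bound the denominator below by $6\sqrt3\,bd\sqrt\theta$ and use $(3-\theta)\sqrt\theta\le2$. This term contributes at most
\[
\frac{24\sqrt3\,\nu b}{d}\le\frac{24\sqrt3\,m^2}{1+m}\le18m .
\]
For the second term, we bound the denominator below by $B(\frac{49}{36}+12\theta)$ and use
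\[
(3-\theta)(3+7\theta)(1+3\theta)=9+45\theta+47\theta^2-21\theta^3\le9+80\theta\le\tfrac{20}3\bigl(\tfrac{49}{36}+12\theta\bigr).
\]
This term contributes at most $360\nu B$.

By \eqref{ag}, $s_0/(Bg)\ge(2-\frac32B)(24m+3B)+54B\ge48m+31B$. Lemma~\ref{LS0} and $B\le m^4$ now give
\[
\frac S{Bg}\ge30m-(329-360m)B\ge m\{30-m^3(329-360m)\}.
\]
The maximum of $m^3(329-360m)$ is attained at $m=329/480$ and is less than $27$. So $S>0$.
\end{proof}

\begin{lemma}\label{Lcross}
Let $m\ge3/4$ and $y\ge0$. If $S(y)\le0$, then $S'(y)>0$.
\end{lemma}
\begin{proof}
Every $y\ge0$ is admissible here. By Lemma~\ref{LC}~(i), $y=B\theta$ with $0\le\theta<3$. Let $M:=C_0M_0+C_1M_1$. We have $d\le1/2$ and $\nu\le1/4$. So Proposition~\ref{PM} and Lemma~\ref{LC} give
\[
0<M\le\tfrac54C_0M_0,\qquad M'\le M_0\bigl(\tfrac54C_0'-48C_0M_0\bigr).
\]
The assumption $S\le0$ and Lemma~\ref{LS0} imply $\frac{15}2(3B-y)C_0M_0\ge s_0+s_1y$. Therefore
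\begin{equation}\label{Mp}
(3B-y)M'\le\tfrac54M_0\{(3B-y)C_0'-5(s_0+s_1y)\}.
\end{equation}

We show that the right-hand side is not positive. Since $cB\le5m$, we have $cB\le\frac59g$. Hence $a_2\le Bg(1+2\theta+\frac59\theta^2)$ and $a_2'\le g(2+\frac{10}9\theta)$. Since $a_1\le a$ and $a_1'\le0$, it follows that
\[
C_0'\le12a+Bg(78+188\theta+70\theta^2).
\]
Using $22\theta^2-70\theta^3\le2\theta$, we get
\begin{align*}
(3B-y)C_0'&\le36Ba+B^2g(234+486\theta+22\theta^2-70\theta^3)\\
&\le36Ba+B^2g(234+488\theta).
\end{align*}
Next, $24mB+3B^2\le3g$, so $s_1\ge96Bg$. Thus
\[
5(s_0+s_1y)\ge90Ba+B^2g(270+480\theta).
\]
As $\theta<3$, \eqref{Mp} gives $M'\le0$. Consequently $S'=S_0'+6M-6(3B-y)M'>0$.
\end{proof}

It remains to study $S(0)$. By \eqref{S} and Proposition~\ref{Ppsi},
\begin{equation}\label{Phi}
\Phi:=\frac{S(0)}{B^2g}=\frac ag\Bigl(\frac{24m}B+\frac{27\varrho-39}2\Bigr)+9(\varrho-1)-324B\av{\Psi^2}.
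\end{equation}

\begin{lemma}\label{LPhi}
In the range $m\ge3/4$ the function $\Phi$ is strictly decreasing in $B$. Moreover $\Phi\to-\infty$ as $B\to1$.
\end{lemma}
\begin{proof}
In this proof a prime denotes $d/dB$. By \eqref{ode} and $D\le1-B$, we have $Bm'\le(B+D)/4=m/4$. Hence $(m/B)'\le-3/4$. It follows that
\[
\frac ag=2-3\Bigl(\frac2B+\frac3{2+B/m}\Bigr)^{-1}
\]
is decreasing. By \eqref{ode} and \eqref{HD},
\[
\varrho'=\frac3{D^2}\Bigl(m\nu-\frac{(H+D^2)^2}{4H}\Bigr)\le\frac3{4D^2}\bigl(3m\nu-D+2\nu D-D^2\bigr).
\]
By \eqref{mb} and $m\ge3/4$, we have $D\ge1.7\,\nu$ and $3m\nu-D\le m\nu^2(2+m)\le\frac65\nu D$. So $\varrho'\le\frac34(\frac{3.2}{1.7}-1)<\frac34$. The bracket in \eqref{Phi} is positive, and its derivative is at most $-18+\frac{81}8=-\frac{63}8$. Since $a/g\ge1$, the sum of the first two terms of $\Phi$ has derivative at most $-\frac{63}8+\frac{27}4<0$.

We next show that $B\av{\Psi^2}$ increases. By Proposition~\ref{Ppsi} and \eqref{ode},
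\[
H\bigl(\log(B\av{\Psi^2})\bigr)'=1-B+D+\frac{3H}{2D}-\pi^2\e^2\frac{q}{\Sigma}\frac{d\Sigma}{dq}.
\]
Since $H/D\ge B$, the first four terms add up to at least $1+m-B/2\ge11/8$. Since $b\ge1/2$, we have $k^2\le1/3$, and so $q<e^{-\pi}<1/23$. We separate the term $j=1$ of $\Sigma$ and use $\Sigma\ge q$. This gives
\[
\frac{q}{\Sigma}\frac{d\Sigma}{dq}\le1+\frac{2q}{1+q}+\frac{4q}{1-q}+1.01\sum_{j=3,5,\dots}j^3q^{j-1}<1.27+0.06<\frac{11}8 .
\]
As $\pi\e<1$, the monotonicity follows.

Finally, $\av{\Psi^2}\ge\nu/(4d^2)\ge1/(8d)\to\infty$ as $B\to1$. The other terms of $\Phi$ stay bounded, because \eqref{mb} gives
\begin{equation}\label{rho}
3\le\varrho\le2+\frac3{1+m+m^2}.
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Lemma~\ref{Lpos}, $\Phi>0$ when $m\le3/4$. By Lemma~\ref{LPhi} and Proposition~\ref{Pm}, $\Phi$ has exactly one zero $\e_*\in(0,1/\pi)$. It is positive for $\e<\e_*$ and negative for $\e>\e_*$. At $\e_*$ we have $m>3/4$, hence $b>1/2$. The bound $K\le\pi/(2k')$ gives $\pi^2\e^2\ge b$. So $\e_*>1/(\sqrt2\pi)$.

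Let $\e\le\e_*$. Then $S(y)>0$ for all positive admissible $y$. This is Lemma~\ref{Lpos} if $m\le3/4$. Otherwise it follows from $S(0)\ge0$ and Lemma~\ref{Lcross}.

Let $\e>\e_*$. Then $S(0)<0<S(3B)$. By Lemma~\ref{Lcross}, $S$ has exactly one positive zero $y_*$. This zero is simple, and $S$ has the sign of $y-y_*$. The function $S$ is analytic in $(y,\e)$, so $y_*$ is analytic in $\e$. Let $\delta_*$ be the value of $\delta$ in \eqref{par} at $y_*$. Assertions (i)--(iii) now follow from Lemmas~\ref{Lspec} and \ref{Lc1}, from \eqref{hopf}, and from the description of the Floquet exponents after it.

We prove (iv). As $\e\downarrow\e_*$, every limit point of $y_*\in(0,3B)$ is a zero of $S$ at $\e_*$. So $y_*\to0$ and $\delta_*-\chi\to0$.

As $\e\uparrow1/\pi$, we have $d\to0$, $B,m\to1$ and $\nu\sim d/2$. Also $\varrho\to3$ by \eqref{rho}. The equation $S(y_*)=0$ and the bound $S_0\ge s_0$ keep $M_0(y_*)$ away from $0$. So $y_*=O(d)$ by Proposition~\ref{PM}. At $y=y_*$ we then have $S_0\to729$, $C_0\to162$ and $M_1=o(M_0)$. Hence $M_0(y_*)\to1/4$, and Proposition~\ref{PM} gives $y_*\sim d/6$. By \eqref{par}, $\delta_*-\chi\sim3y_*\sim d/2$. Since $1-\pi^2\e^2\sim\frac32k^2\sim\frac34d$, the proof is complete.\qed

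\section{Oscillations of large amplitude}

In this section $\alpha,\beta,\gamma$ are fixed and $\e$ is small, so that $\delta>\chi$. Symbols other than $\alpha,\beta,\gamma,\delta,\e,\sigma,\tau,U,\cL$ and $\cI$ are defined anew. We use the variable $s=(x-\frac12)/\e\in(-\ell,\ell)$, where $\ell=1/(2\e)$. Integrals in $s$ are over this interval. Put
\[
\bar\sigma:=\frac{192}{\delta+2}e^{-2\sqrt2\ell},\qquad \eta:=\sqrt\sigma,\qquad \omega_0:=(3\sqrt2\,\e\delta\sigma)^{1/2},\qquad \sigma_1:=\frac\gamma{\tau_1}.
\]
We consider the range $\bar\sigma/2\le\sigma\le\gamma\e^N$.

We write $\tO(f)$ for a quantity bounded by $C\ell^Cf$, where $C$ does not depend on $\e$, $\sigma$ or $N$. We take $N$ so large that each of the finitely many quantities $\tO(\eta)$ below tends to $0$ as $\e\to0$.

Define $R_\sigma>0$ by $\bar\sigma\,\cI(2\sqrt2R_\sigma)=4\sigma$. It is bounded away from $0$. Since $\cI(a)$ is comparable to $(1+a)^{-3/2}e^a$ for $a\ge0$, we have
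\begin{equation}\label{Rs}
R_\sigma<\ell,\qquad e^{-\sqrt2(\ell-R_\sigma)}=\tO(\eta).
\end{equation}

\subsection{Layer coordinates}
For a layer position $h$, let $\Theta:=\tanh((s-h)/\sqrt2)$ and $W:=1-\Theta^2=\sqrt2\,\Theta_s$. Let
\[
\Xi:=-\frac{W(\ell)\cosh\sqrt2(s+\ell)-W(-\ell)\cosh\sqrt2(s-\ell)}{2\sinh2\sqrt2\ell}.
\]
Then $\Xi_{ss}=2\Xi$, and $\Theta+\Xi$ satisfies the Neumann condition. We write
\begin{equation}\label{ans}
u=\Theta+Z,\qquad Z:=\Xi-\frac v2+\psi,\qquad v=-\frac{\sqrt2}3\omega_0p .
\end{equation}
Let $L_h:=\partial_s^2+3W-2$ with the Neumann condition, and let $\Pi_h\psi:=W\int\psi W/\int W^2$. The first equation of \eqref{sys2} becomes $\psi_t=L_h\psi+G$, where
\[
G:=\Bigl(\frac{\dot h}{\sqrt2}-\frac32v\Bigr)W+3W\Xi-\dot h\,\Xi_h+\frac{\dot v}2-3\Theta Z^2-Z^3 .
\]
To avoid a constraint that depends on $h$, we consider the \emph{extended system}
\begin{equation}\label{ext}
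\begin{gathered}
\dot v=\sigma(\delta\av u-v),\qquad \psi_t=(L_h-\Pi_h)\psi+G,\\
\int GW=\bigl[\psi W_s\bigr]_{-\ell}^{\ell}+\dot h\int\psi W_s .
\end{gathered}
\end{equation}
The last equation determines $\dot h$. Since $W_{ss}+(3W-2)W=0$, solutions satisfy $\frac d{dt}\int\psi W=-\int\psi W$. So every periodic solution lies on the invariant manifold $\int\psi W=0$. On this manifold \eqref{ans} is a local change of coordinates, and it transforms \eqref{ext} into \eqref{sys2}. The extended system has the symmetry
\begin{equation}\label{sym}
(h,p,\psi(s))\mapsto(-h,-p,-\psi(-s)).
\end{equation}

\begin{lemma}\label{Lred}
Consider complex $(h,p,\psi)$ with $|\re h|<R_\sigma+1$, $|\im h|<1$, $|p|<2\ell$ and $\|\psi\|_{H^1}<\eta$. On this set the equations for $h$ and $p$ read
\begin{equation}\label{red}
\dot h=-\omega_0p+F(h)+E_1,\qquad \dot p=\omega_0h-\sigma\bigl(1+\tfrac\delta2\bigr)p+E_2,
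\end{equation}
where
\[
F(h):=24\sqrt2\,e^{-2\sqrt2\ell}\sinh(2\sqrt2h)+\tfrac12\omega_0^2h .
\]
The functions $E_1,E_2$ and $G$ are holomorphic in $(h,p,\psi)$, and
\[
E_1,E_2=\tO(\eta^3+\eta\|\psi\|_{H^1}),\qquad \|G\|_{L^2}=\tO(\eta^2).
\]
\end{lemma}
\begin{proof}
Let $P_\pm:=e^{-\sqrt2(\ell\mp h)}$. By \eqref{Rs}, $P_\pm=\tO(\eta)$. We have $W(\pm\ell)=4P_\pm/(1+P_\pm)^2$ and $|W|\le Ce^{-\sqrt2|s-\re h|}$. Moreover
\[
\Xi=-2P_+(1+\tO(\eta))e^{\sqrt2(s-\ell)}+2P_-(1+\tO(\eta))e^{-\sqrt2(s+\ell)}+\tO(\eta^3),
\]
where the factors $1+\tO(\eta)$ do not depend on $s$. Hence $\Xi,\Xi_h,Z=\tO(\eta)$ and $W\Xi,W\Xi_h=\tO(\eta^2)$, uniformly in $s$.

Direct integration gives
\begin{align*}
\int(\Theta+\Xi)&=-2h+\sqrt2\log\frac{1+P_+}{1+P_-}-\frac{W(\ell)-W(-\ell)}{2\sqrt2}\\
&=-2h+\tO(\eta^2).
\end{align*}
Since $\sigma\delta/\ell=\frac{\sqrt2}3\omega_0^2$, we get
\begin{equation}\label{vdot}
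\dot v=-\tfrac{\sqrt2}3\omega_0^2h-\sigma\bigl(1+\tfrac\delta2\bigr)v+\tO(\eta^4+\eta^2\|\psi\|_{H^1}).
\end{equation}
This is the equation for $p$.

Next, we have
\[
\int W=2\sqrt2+\tO(\eta),\qquad \int W^2=\frac{4\sqrt2}3+\tO(\eta^2),\qquad \int W\Theta=\tO(\eta).
\]
From $\int_\R{\rm sech}^4(s/\sqrt2)\,e^{\sqrt2s}ds=\frac{8\sqrt2}3$ we obtain
\[
3\int W^2\Xi=-16\sqrt2(P_+^2-P_-^2)+\tO(\eta^3).
\]
Writing $Z^2=v^2/4+(\Xi+\psi)(\Xi+\psi-v)$, we see that $\int W\Theta Z^2=\tO(\eta^3+\eta\|\psi\|_{H^1})$.

The last equation in \eqref{ext} is linear in $\dot h$, with coefficient $\frac43+\tO(\eta)$. It first gives $\dot h=\tO(\eta)$, and then
\[
\frac{4\sqrt2}3\Bigl(\frac{\dot h}{\sqrt2}-\frac32v\Bigr)=16\sqrt2(P_+^2-P_-^2)-\sqrt2\,\dot v+\tO(\eta^3+\eta\|\psi\|_{H^1}).
\]
Now $P_+^2-P_-^2=2e^{-2\sqrt2\ell}\sinh(2\sqrt2h)$, so \eqref{vdot} yields the equation for $h$. The last display also shows that $\dot h/\sqrt2-\frac32v=\tO(\eta^2)$. The bound on $G$ follows.
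\end{proof}

\subsection{Reduction to one equation}
We look for solutions that are $2\pi$-periodic in $\vp=\Omega t$. All functions of $\vp$ are continuous and $2\pi$-periodic, and carry the supremum norm in $\vp$.

\begin{lemma}\label{Llin}
There are $c_0\in(0,\frac1{10})$ and $C>0$, independent of $\e$ and $\sigma$, with the following property. Let $h(\vp)$ be within $3c_0$ of a real function bounded by $R_\sigma$, and let $\Omega\in\C$ satisfy $|\Omega/\omega_0-1|<c_0$. Then for each $L^2$-valued $f$, the equation
\[
\Omega\psi_\vp=(L_h-\Pi_h)\psi+f
\]
has a unique periodic mild solution $\psi=\mathcal K(h,\Omega)f$. The operator $\mathcal K$ is holomorphic in $(h,\Omega)$, and $\|\psi\|_{H^1}+\|\psi\|_{C^1}\le C\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
We first claim that, for real $h$ with $\ell-|h|$ large, $\Pi_h-L_h$ is bounded below on $L^2$ by a fixed positive constant. Otherwise there are $\psi_j$ with $\|\psi_j\|_{L^2}=1$ and $\ell_j-|h_j|\to\infty$ on which the quadratic form has upper limit at most $0$. They are bounded in $H^1$. After translation by $h_j$, a subsequence converges locally uniformly to some $\psi\in H^1(\R)$. The terms containing $W$ converge, so the form on $\R$ is nonpositive at $\psi$. On $\R$ the operator $-L_0$ is nonnegative with kernel spanned by $W$. Hence $\psi=0$. But then the form has lower limit at least $2$, a contradiction.

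Let $\mathcal K_0(\Omega)$ be the periodic solution operator for $\Omega\psi_\vp=\psi_{ss}-2\psi+f$. The Neumann heat semigroup maps $L^2$ to $H^1\cap C^1$ with an integrable singularity in time. So $\mathcal K_0(\Omega)$ is uniformly bounded between these spaces for $|\Omega/\omega_0-1|<1/2$, and it is holomorphic in $\Omega$. Our equation is
\[
\psi=\mathcal K_0(\Omega)\{(3W-\Pi_h)\psi+f\}.
\]
For real $h$ and $\Omega=\omega_0$, the claim shows that the evolution decays exponentially in $L^2$. So there is a unique periodic solution, and $\|\psi\|_{L^2}\le C\|f\|_{L^2}$. The integral equation then gives the stated bound. A Neumann series extends the result to a complex neighborhood of fixed size.
\end{proof}

Let $e_1:=(\cos\vp,\sin\vp)$ and $e_2:=(-\sin\vp,\cos\vp)$. Let $\mathcal P$ be the projection onto their span given by the Fourier coefficients. We write \eqref{red} as $\Lambda(h,p)=\cN$, where
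\begin{align*}
\Lambda(h,p)&:=(\Omega h_\vp+\omega_0p,\ \Omega p_\vp-\omega_0h),\\
\cN&:=\bigl(F(h)+E_1,\ -\sigma(1+\tfrac\delta2)p+E_2\bigr).
\end{align*}
The operator $\Lambda$ commutes with $\mathcal P$, and $\Lambda e_1=(\Omega-\omega_0)e_2$. On $\ker\mathcal P$ its eigenvalues are $\pm i(j\Omega-\omega_0)$ with $j\in\mathbb Z\setminus\{1\}$. By Fourier series and the Cauchy-Schwarz inequality, its inverse there has norm $O(1/\omega_0)$.

We fix the phase by writing $(h,p)=Re_1+Y$ with $\mathcal PY=0$. Let $R$ be complex and within $c_0$ of $[-R_\sigma,R_\sigma]$. Consider the fixed point problem
\begin{equation}\label{fp}
Y=\Lambda^{-1}(1-\mathcal P)\cN,\qquad \psi=\mathcal K(h,\Omega)G
\end{equation}
on the complex ball $\|Y\|<c_0$, $\|\psi\|_{H^1}<\eta$. By Lemmas~\ref{Lred} and \ref{Llin}, the right-hand side is holomorphic, and its two components have sizes $\tO(\eta)$ and $\tO(\eta^2)$. So it maps the ball into a concentric ball that is smaller by a factor $o(1)$. By Cauchy's estimate it is a contraction on the half ball. Thus \eqref{fp} has a unique solution. This solution is holomorphic in $(R,\Omega)$ and continuous in $\sigma$, it is real for real parameters, and
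\begin{equation}\label{size}
\|Y\|=\tO(\eta),\qquad \|\psi\|_{H^1}+\|\psi\|_{C^1}=\tO(\eta^2).
\end{equation}

The remaining equations are
\begin{equation}\label{bif}
b_1=0,\qquad (\Omega-\omega_0)R=b_2,\qquad\text{where } b_j(R,\Omega):=\frac1{2\pi}\int_0^{2\pi}\cN\cdot e_j\,d\vp .
\end{equation}
By uniqueness, the shift $\vp\mapsto\vp+\pi$ takes the solution for $R$ to the solution for $-R$. So $b_1$ and $b_2$ are odd in $R$. By the maximum principle $b_2/R=\tO(\eta^2)$. Hence the second equation, divided by $R$, has a unique solution
\begin{equation}\label{Om}
\Omega(R)=\omega_0+\tO(\eta^2),
\end{equation}
again by contraction. It is even and holomorphic in $R$.

By \eqref{size}, $F(h)=F(R\cos\vp)+\tO(\eta^3)$ and $E_1,E_2=\tO(\eta^3)$. We also have $\frac1{2\pi}\int_0^{2\pi}\sinh(a\cos\vp)\cos\vp\,d\vp=I_1(a)$. Therefore
\begin{equation}\label{B}
\cB(R,\sigma):=\frac{4\,b_1(R,\Omega(R))}{(\delta+2)R}=\bar\sigma\,\cI(2\sqrt2R)-\sigma\Bigl(1-\frac{3\sqrt2\,\delta\e}{\delta+2}\Bigr)+\mathcal E(R,\sigma),
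\end{equation}
where $\mathcal E=\tO(\eta^3)$ is even and holomorphic in $R$. Cauchy's estimate gives $|\mathcal E_R|\le\tO(\eta^3)\min\{R,1\}$ on $[0,R_\sigma]$. On the other hand, $\cI'(a)/\cI(a)=I_2(a)/I_1(a)\ge C^{-1}\min\{a,1\}$. If $\cB\ge-\sigma/4$, then $\bar\sigma\cI\ge\sigma/2$. We conclude that
\begin{equation}\label{mono}
\cB_R>0\quad\text{whenever } 0<R\le R_\sigma\text{ and }\cB\ge-\sigma/4 .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
We first determine the sign of $\cB(0,\sigma)$. For $R=0$ the solution of \eqref{fp} is invariant under all shifts of $\vp$ and under \eqref{sym}. So it is constant in $\vp$, with $h=p=0$. It gives a stationary solution with $v=0$ that is $C^1$-close to $\Theta$. This solution has exactly one zero, so it is $(U,0)$.

Suppose that $\cB(0,\sigma)=0$. Differentiating in $R$ at $R=0$ then gives a nonconstant periodic solution of the equation linearized at $(U,0)$. So $\cL$ has a nonzero imaginary eigenvalue, and $\sigma=\sigma_1$ by Lemma~\ref{Lspec}. By \eqref{B}, $\cB(0,\sigma)$ is positive at $\bar\sigma/2$ and negative for $\sigma\ge2\bar\sigma$. Hence it vanishes exactly at $\sigma_1$, and it is negative for $\sigma>\sigma_1$.

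Since $\cB(R_\sigma,\sigma)>0$, \eqref{mono} shows that for each $\sigma\in(\sigma_1,\gamma\e^N]$ there is exactly one zero $R(\sigma)\in(0,R_\sigma)$. It is simple, so it is continuous in $\sigma$. Also by \eqref{mono}, $\cB(\cdot,\sigma_1)$ has no positive zero. So $R(\sigma)\to0$ as $\sigma\downarrow\sigma_1$. By the local uniqueness in the Hopf theorem, our curve of periodic solutions continues the Hopf branch.

Put $A:=\e R(\sigma)$ and $T:=2\pi/\Omega$. This period is minimal because $\mathcal P(h,p)\ne0$. The formula for $u_\tau$ and the number of its zeros follow from \eqref{ans} and \eqref{size}. The formula for $T$ is \eqref{Om}, since $\delta\sigma=\alpha\beta/\tau$. Comparing $\cB(R(\sigma),\sigma)=0$ with $\cB(0,\sigma_1)=0$ in \eqref{B} gives
\[
\cI(2\sqrt2R(\sigma))=\frac{\sigma}{\sigma_1}\bigl(1+\tO(\eta)\bigr).
\]
The limit of $A$ for $\tau=e^{\theta/\e}$ follows by taking logarithms. This proves (i).

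For (ii), note that the Jacobian of \eqref{bif} with respect to $(R,\Omega)$ is nonsingular at our solution, by \eqref{mono} and the construction of $\Omega(R)$. The linearization of \eqref{fp} is invertible. So the linearized periodic problem, with the phase condition and with $\Omega$ as an unknown, has only the zero solution. A Floquet eigenvector for the multiplier $1$ independent of the time derivative would give a nonzero solution of this problem. So would a Jordan chain, with a nonzero variation of $\Omega$. Hence $1$ is algebraically simple.

The monodromy operators are real and compact, and they vary continuously along the curve. No multiplier can pass through $1$, and non-real multipliers occur in conjugate pairs. So the number of multipliers in $(1,\infty)$, counted with multiplicity, has constant parity. Near $\tau_1$ this number is $1$, by Theorem~\ref{T1}~(i). It is therefore odd along the whole curve.\qed

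\section{Antiphase horizontal oscillation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $(u,\xi)$ solve \eqref{sys} with $n\e$ in place of $\e$. Then $(u(\Delta(nx),t),\xi(t))$ solves \eqref{sys}. Indeed, the Neumann condition permits even reflection, and reflection preserves the mean. The same holds for the linearized equations.

Let $L_n:=\e^2\partial_x^2+1-3U_n^2$ with the Neumann condition. It has exactly $n$ positive eigenvalues, and $0$ is not an eigenvalue \cite[Proposition 2.1]{EMM}. As in Lemma~\ref{Lspec}, the space $V_n:={\rm span}\{1,U_n^2\}$ is invariant and carries one positive eigenvalue. On $V_n\times\C$ the linearization of the system has the characteristic polynomial \eqref{cub}, with $n\e$ in place of $\e$. On $V_n^\perp\times\{0\}$ it has $n-1$ positive eigenvalues, and the remaining ones are negative.

So the Hopf theorem applies at the critical value of the single-layer problem for $n\e$. By local uniqueness, the bifurcating branch is the reflected branch. Its critical Floquet exponents are those of the single-layer solution, and there are $n-1$ further multipliers outside the unit circle. This proves (i).

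Near the bifurcation point, after a time shift,
\[
u=U+2r\re\bigl(e^{2\pi it/T}\phi\bigr)+O(r^2)\quad\text{in }C^1.
\]
The only zero of $U$ is $1/2$, and $U_x(1/2)>0$. Also $\phi(1/2)=3+i\omega\ne0$. So $u(\cdot,t)$ has exactly one zero $\frac12+X(t)$. After a further time shift,
\[
X(t)=A\cos\frac{2\pi t}T+O(A^2),\qquad A=\frac{2r\,|3+i\omega|}{U_x(1/2)}.
\]
The solutions of $\Delta(nx)=\frac12+X(t)$ in $(0,1)$ are the points \eqref{anti}. This proves (ii). The last assertion follows by reflecting the solutions of Theorem~\ref{T2}.
\end{proof}

\section{Concluding remarks}

The subcriticality suggested in \cite{EMM} holds for every $\delta>\chi$ exactly when $\e\le\e_*$. For $\e_*<\e<1/\pi$ there are values of $\delta$ for which \eqref{sys} has stable single-layer oscillations.

Two questions remain open. On the curve $\delta=\delta_*(\e)$ the direction depends on terms of order five or higher, which we have not computed. Also, Theorem~\ref{T2} follows the branch until the turning points of the layer are within $O(\e\log(1/\e))$ of the boundary. It does not describe how the branch ends, and it does not exclude periodic solutions on other branches.

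\appendix
\section{Elliptic integrals and functions}

Let $0<k<1$ and $k':=\sqrt{1-k^2}$. The complete elliptic integrals are
\[
K(k)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad E(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\theta}\,d\theta .
\]
The nome $q=\exp(-\pi K(k')/K(k))$ increases with $k$, and equals $e^{-\pi}$ at $k^2=1/2$. Jacobi's function $\sn$ solves $f''+(1+k^2)f-2k^2f^3=0$ with $f(0)=0$ and $f'(0)=1$. We put $\dn=(1-k^2\sn^2)^{1/2}$. The following formulas are classical; see \cite{BF}:
\begin{gather}
\frac{dK}{d(k^2)}=\frac{E-k'^2K}{2k^2k'^2},\qquad \frac{dE}{d(k^2)}=\frac{E-K}{2k^2},\qquad \frac{d\log q}{d(k^2)}=\frac{\pi^2}{4k^2k'^2K^2},\label{der}\\
\sn(s,k)=\frac{2\pi}{kK}\sum_{j=1,3,5,\dots}\frac{q^{j/2}}{1-q^j}\sin\frac{j\pi s}{2K}.\label{four}
\end{gather}
Differentiation shows that $f=\sn\cdot\dn$ solves Lam\'e's equation
\begin{equation}\label{lame}
-f''+6k^2\sn^2f=(1+4k^2)f,\qquad f'(\pm K)=0 .
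\end{equation}
Finally, $E/K$ is the mean of $\dn^2$ over a period, and $\dn(s)\dn(s+K)=k'$. So $E/K$ is also the mean of $\frac12(\dn^2+k'^2\dn^{-2})$. Since $k'\le\dn\le1$, this gives
\begin{equation}\label{EK}
k'\le\frac EK\le1-\frac{k^2}2 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{BF} P. F. Byrd and M. D. Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, 1971.
\bibitem{CP} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\e^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.
\bibitem{EMM} S.-I. Ei, Y. Miyamoto and T. Mori, Exact solutions describing very slow layer oscillations in a shadow reaction-diffusion system, arXiv:2503.10971.
\bibitem{FH} G. Fusco and J. K. Hale, Slow-motion manifolds, dormant instability, and singular perturbations, \emph{J. Dynam. Differential Equations} 1 (1989), 75--94.
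\bibitem{GMW} D. Gomez, L. Mei and J. Wei, Hopf bifurcation from spike solutions for the weak coupling Gierer-Meinhardt system, \emph{European J. Appl. Math.} 32 (2021).
\bibitem{HI} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.
\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KEM} M. Kuwamura, S.-I. Ei and M. Mimura, Very slow dynamics for some reaction-diffusion systems of the activator-inhibitor type, \emph{Japan J. Indust. Appl. Math.} 9 (1992), 35--77.
\bibitem{Ku} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, 2004.
\bibitem{MKM} R. McKay, T. Kolokolnikov and P. Muir, Interface oscillations in reaction-diffusion systems above the Hopf bifurcation, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012).
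\bibitem{NM} Y. Nishiura and M. Mimura, Layer oscillations in reaction-diffusion systems, \emph{SIAM J. Appl. Math.} 49 (1989), 481--514.
\bibitem{WW} J. Wei and M. Winter, Stability of monotone solutions for the shadow Gierer-Meinhardt system with finite diffusivity, \emph{Differential Integral Equations} 16 (2003), 1153--1180.
\bibitem{XK} S. Xie and T. Kolokolnikov, Oscillations of many interfaces in the near-shadow regime of two-component reaction-diffusion systems, \emph{Discrete Contin. Dyn. Syst. Ser. B} 21 (2016).
\end{thebibliography}

\end{document}
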